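# Regularity and uniqueness of weak solutions of the incompressible Navier–Stokes–Maxwell–Stefan system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Jüngel constructed global weak solutions of the incompressible Navier–Stokes–Maxwell–Stefan system. We prove that in two dimensions the composition of every weak solution is Hölder continuous for positive times. Solutions are smooth when the domain and force are smooth, and unique when the initial composition is continuous. This holds for all coefficients when there are three species. For any number of species it holds on an open set of coefficients, which contains an explicit (2n−3)-dimensional family of friction matrices with arbitrary molar masses. In three dimensions the same is true as long as the velocity is regular. For arbitrary coefficients we prove local uniqueness, eventual regularity and exponential decay in strong norms. The main step is a Liouville theorem for ancient solutions.

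## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected $C^{1,1}$ domain, with space variable $y$. The mass fractions of $n\ge2$ species take values in
$$\Sigma=\{\rho\in\mathbb R^n:\rho_i\ge0,\ \textstyle\sum_i\rho_i=1\}.$$
Let $\mathcal P$ be the set of parameters $\mu=(b,M)$, consisting of frictions $b_{ik}=b_{ki}=1/D_{ik}>0$ for $i\ne k$ and molar masses $M_i>0$. Put $c_i=\rho_i/M_i$, $\sigma=\sum_ic_i$ and $x_i=c_i/\sigma$. The system of Chen and Jüngel [7] is
$$
\begin{gathered}
\partial_t\rho_i+\operatorname{div}(J_i+\rho_iu)=0,\qquad
\nabla x_i=-\sum_{k\ne i}b_{ik}\frac{\rho_kJ_i-\rho_iJ_k}{\sigma^2M_iM_k},\qquad \sum_iJ_i=0,\\
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,
\end{gathered}
$$
with $J_i\cdot\nu=0$ and $u=0$ on $\partial\Omega$. Let $\mathcal H\subset L^2$ and $\mathcal V\subset H^1_0$ be the usual solenoidal spaces. The data are $u^0\in\mathcal H$, $f\in L^2_{\rm loc}([0,\infty);\mathcal V')$ and a measurable $\rho^0:\Omega\to\Sigma$.

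The flux relations can be solved as $J=-A(\rho)\nabla\rho$ (Lemma 3). A *weak solution* consists of a Leray–Hopf velocity $u$, satisfying the strong energy inequality, and a $\Sigma$-valued $\rho\in C_tL^2\cap L^2_{t,\rm loc}H^1$ with $\rho(0)=\rho^0$ and
$$
\langle\partial_t\rho,\varphi\rangle+\int_\Omega\big(A(\rho)\nabla\rho-\rho\otimes u\big):\nabla\varphi=0\qquad(\varphi\in H^1(\Omega)^n).\tag{1.1}
$$

### Previous results

The main theorem of [7] is that global weak solutions exist. (The Neumann test functions used there are dense in $H^1$.) See also Marion and Temam [15]. It is also proved in [7] that the constructed solution converges exponentially in $L^1$ if $f=0$ and $\rho^0$ is uniformly positive.

Most later results on regularity and uniqueness concern the case $u=0$.

- For general coefficients, strong solutions exist locally in time or near equilibrium, for sufficiently regular data [1, 11]. Weak solutions are partially regular (Braukhoff, Raithel and Zamponi [6]).
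- Weak–strong uniqueness was proved by Huo, Jüngel and Tzavaras [12] and improved by Geltner, Heitzinger and Jüngel [9]. Georgiadis, Kim and Tzavaras [10] proved uniqueness among solutions with bounded fluxes.
- Large global smooth solutions were obtained in [5] for three species with two equal frictions.
- The strongest large-data results I know are due to Bothe. He proved global strong solvability for additive frictions $b_{ik}=g_i+g_k$ [2], for all ternary frictions [3], and for the affine Darken class, whose constant members are $b_{ik}=g_ig_k$ [4].

In the present notation, Bothe's theorems assume equal molar masses, $u=0$, and compatible data in $W^{2-2/p,p}\subset C^1$, $p>d+2$. In [2, 4] the data are also uniformly positive. These theorems do not apply to weak solutions with rough data. For $n\ge4$ the constant frictions they cover form two $n$-dimensional families, a null set.

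### New results

**Definition.** The matrix $b$ belongs to the *slope class* $\mathcal S$ if for every $I\subset\{1,\dots,n\}$ with $|I|\ge2$ there are $s,P\in\mathbb R^I$, with $s$ nonconstant, such that
$$P_i-P_k=b_{ik}(s_i-s_k)\qquad(i\ne k\text{ in }I).\tag{1.2}$$

The class contains the following matrices.

- **Every $b$ when $n\le3$.** For three indices, (1.2) is solvable if $b_{12}(s_1-s_2)+b_{23}(s_2-s_3)+b_{31}(s_3-s_1)=0$. This is one linear condition on the two-dimensional space of $s$ modulo constants.
- **All divided differences** $b_{ik}=(P_i-P_k)/(s_i-s_k)$ of two strictly increasing sequences. These are the slopes between $n$ points of the plane, and they form a family of dimension $2n-3$.
- **The laws $b_{ik}=g_i+g_k$, $b_{ik}=g_ig_k$ and $D_{ik}=g_i+g_k$**, with $g_i>0$. Take $(s,P)=(g,g^2)$, $(1/g,-g)$ and $(g^2,g)$ respectively. If $g$ is constant on $I$, any $s$ works.

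Several statements below assume $u\in L^{d+2}$ in space-time. On finite time intervals this is **automatic for $d\le2$**. For $d=3$ it is a Ladyzhenskaya–Prodi–Serrin condition. If it holds on $(0,T)$, then $u$ is the only Leray–Hopf solution there [17, 18].

Call $\rho^0$ *nearly continuous* if $\|\rho^0-g\|_\infty\le\delta_0$ for some $g\in C(\overline\Omega;\Sigma)$. The constant $\delta_0=\delta_0(\Omega,\mu)>0$ is fixed in Section 6.

**Theorem 1.** *There is an open set $\mathcal R\subset\mathcal P$, containing every $(b,M)$ with $b\in\mathcal S$, such that the following holds for $\mu\in\mathcal R$ and every weak solution.*

*(a) If $u\in L^{d+2}(\Omega\times(t_0,t_1))$, then $\rho$ is locally $C^{\alpha,\alpha/2}$ on $\overline\Omega\times(t_0,t_1]$ for every $\alpha<1$.*

*(b) If moreover $\partial\Omega$ is smooth and $u$ is smooth on that set, then so is $\rho$. Each species of positive total mass is strictly positive there.*

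*(c) If $u\in L^{d+2}(\Omega\times(0,T))$ and $\rho^0$ is nearly continuous, then $(u,\rho)$ is the only weak solution on $[0,T]$. If $\rho^0\in C(\overline\Omega)$, then $\rho\in C(\overline\Omega\times[0,T])$.*

In particular, consider the two-dimensional ternary system with arbitrary diffusivities and molar masses, and smooth $\Omega$ and $f$. All its weak solutions are smooth for $t>0$, and every continuous initial composition gives exactly one solution. In three dimensions, the composition has no singular times other than those of the velocity.

The second theorem has no restriction on the coefficients. Let $\bar\rho$ be the mean of $\rho^0$.

**Theorem 2.** *Let $\mu\in\mathcal P$ and let $(u,\rho)$ be any weak solution.*

*(a) $\|\rho(t)-\bar\rho\|_2\le Ce^{-\gamma t}\|\rho^0-\bar\rho\|_2$, where $C,\gamma>0$ depend only on $\Omega$ and $\mu$.*

*(b) Suppose $u\in L^{d+2}(\Omega\times(T,\infty))$ for some $T$, as is the case when $f=0$. Then there is $T_*$, independent of $\rho^0$, such that $\rho$ is Hölder continuous for $t\ge T_*$ and*
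$$\|\rho(t)-\bar\rho\|_{C^{1/2}(\overline\Omega)}\le Ce^{-\gamma t}\qquad(t\ge T_*).$$
*If $f=0$ and $\partial\Omega$ is smooth, the solution is eventually smooth and $\rho$ converges exponentially in every $C^k(\overline\Omega)$.*

*(c) Suppose $u\in L^{d+2}(\Omega\times(0,T))$ and $\rho^0$ is nearly continuous. Then $\rho$ is continuous on $\overline\Omega\times(0,T_0]$ for some $T_0\in(0,T]$. For every such $T_0$, the solution is unique on $[0,T_0]$.*

*(d) Suppose $u\in L^{d+2}(\Omega\times(0,\infty))$, and let $g\in C(\overline\Omega;\Sigma)$ have at most three nonzero components. If $\|\rho^0-g\|_\infty$ is small enough, depending on $g$ and $u$, then the solution is unique and $\rho$ is locally Hölder continuous on $\overline\Omega\times(0,\infty)$.*

Part (d) covers three major species with large variations, together with any number of trace species. Regularity for all times, all data and all $b$ with $n\ge4$ is not proved here.

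**Method and credit.** Two ideas come from Bothe [2]: the use of the zeros of $\sum c_i/(z-s_i)$, and the correction of a truncated entropy by a small multiple of the mixing entropy. Grouping of species appears in [4]. Bothe's De Giorgi argument works in a compact part of the open simplex, where the zeros are separated. Weak solutions need not stay in such a set. We work instead on a minimal set of the scaling flow on ancient solutions. There the zeros can be shown to be constant one at a time, which avoids their collisions.

Shifted or modified entropies appear in [6, 10]. Section 3 is a version, with boundary and drift, of the classical blow-up approach to partial regularity; compare [6].

Below, $C$ and $\kappa$ denote large and small positive constants.

## 2. Entropies

Let $E=\{\xi\in\mathbb R^n:\sum\xi_i=0\}$, and write $\hat\xi_i=\xi_i/M_i$. For $x\in\Sigma$ and $a\in\mathbb R^n$ put
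$$\Pi_xa=a-x\sum_ka_k,\qquad (F_xa)_i=\sum_{k\ne i}b_{ik}(x_ka_i-x_ia_k).$$
Both operators map into $E$, and $F_x\Pi_x=F_x$. Since $\sigma\nabla x=\Pi_x\nabla\hat\rho$, the flux relations say that $J=-A(\rho)\nabla\rho$, where for $\xi,\zeta\in E$
$$\zeta=A(\rho)\xi\iff \Pi_x\hat\xi=F_x\hat\zeta.\tag{2.1}$$

**Lemma 3.** *Relation (2.1) defines an invertible map $A(\rho):E\to E$, smooth in $(\rho,\mu)\in\Sigma\times\mathcal P$. Each $\mu_0\in\mathcal P$ has a compact neighbourhood $\mathcal N$ for which there are $h\in C^\infty(\Sigma)$ and $\lambda>0$ with*
$$h''(\rho)(\xi,\xi)\ge\lambda|\xi|^2,\qquad h''(\rho)(\xi,A(\rho)\xi)\ge\lambda|\xi|^2\tag{2.2}$$
*for all $\rho\in\Sigma$, $\xi\in E$ and $\mu\in\mathcal N$.*

*Proof.* The map $T_x\xi=\Pi_x\hat\xi$ is an automorphism of $E$, because $\hat\xi=tx$ implies $0=\sum\xi_i=t\sum M_ix_i$.

For strictly positive $x$, put $\langle a,a'\rangle_x=\sum a_ia_i'/x_i$. With $b_*=\min b_{ik}$ and $a\in E$,
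$$\langle a,F_xa\rangle_x=\sum_{i<k}b_{ik}x_ix_k\Big(\frac{a_i}{x_i}-\frac{a_k}{x_k}\Big)^2\ge b_*\|a\|_x^2.$$
Hence the eigenvalues of $F_x|_E$ have real part at least $b_*$. By continuity this holds on all of $\Sigma$. Thus $A=T_x^{-1}(F_x|_E)^{-1}T_x$ is smooth and invertible.

For $\mu=\mu_0$ and small $\delta>0$, set $\tilde c_i=c_i+\delta$, $\tilde\sigma=\sum\tilde c_i$, $\tilde x=\tilde c/\tilde\sigma$ and $h=\sum\tilde c_i\log\tilde x_i$. Then
$$h''(\xi,\zeta)=\tilde\sigma^{-1}\langle T_{\tilde x}\xi,T_{\tilde x}\zeta\rangle_{\tilde x},$$
which gives the first inequality. Let $\zeta=A\xi$ and $a=T_{\tilde x}\zeta$, so that $|a|\simeq|\xi|$ uniformly in $\delta$. By (2.1), $T_{\tilde x}\xi=F_{\tilde x}a+e$ with $|e|\le C\delta|a|$. Since $\kappa\delta\le\tilde x_i\le1$, we have $\|e\|_{\tilde x}\le C\sqrt\delta\,\|a\|_{\tilde x}$. Therefore
$$\tilde\sigma\,h''(\xi,A\xi)\ge(b_*-C\sqrt\delta)\|a\|_{\tilde x}^2.$$
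Fix $\delta$ small. The second inequality follows for $\mu_0$, and by continuity for nearby $\mu$. ∎

We record two consequences. By (2.2), every real eigenvalue of $A$ is positive. By (2.1), the solutions in which some species vanish identically are exactly the solutions of the system for the remaining species.

For $\eta\in C^2$ and Lipschitz $\psi(y,t)$, a weak solution satisfies
$$
\frac d{dt}\int\eta\psi^2+\int\psi^2\,\eta''(\nabla\rho,A\nabla\rho)
=\int\eta\,(\partial_t+u\cdot\nabla)\psi^2-\int\eta'A\nabla\rho\cdot\nabla\psi^2,\tag{2.3}
$$
where $\eta=\eta(\rho)$ and spatial indices are summed. Indeed, (1.1) gives $\partial_t\rho\in L^2_t(H^1)'$, so the chain rule follows by mollifying in time. The transport term is rewritten using $\int u\cdot\nabla\varphi=0$ for $\varphi\in H^1$.

Let $K\subset\Sigma$ be compact and convex. Call $\eta$ *$L$-admissible on $K$* if it is $C^2$ near $K$ and, on $K$ and for all $\xi\in E$,
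$$\eta\ge0,\qquad\eta''(\xi,A\xi)\ge0,\qquad|\eta'\xi|^2+|\eta'A\xi|^2\le L\,\eta\,\eta''(\xi,A\xi).$$
By (2.2), the relative entropies
$$h(\rho|a)=h(\rho)-h(a)-h'(a)(\rho-a)\simeq|\rho-a|^2\qquad(a\in\Sigma)$$
are admissible on $\Sigma$, with a common $L$.

In the rest of Section 2 and in Section 3 we also allow $\Omega=\mathbb R^d$, with $u=0$, local weak solutions and compactly supported $\psi$. In that case, by scaling, there is no restriction on radii or on the length of time intervals. Put $q=(d+2)/d$.

**Lemma 4.** *Let $\rho$ take values in $K$, and let $\eta$ be $L$-admissible on $K$. Consider a time interval $[t_0,t_1]$ of length at most one, on which $\|u\|_{L^{d+2}(\operatorname{supp}\psi)}\le1$. Then, with $C=C(L,\Omega)$,*
$$
\sup_t\int\eta\psi^2+\iint\psi^2\eta''(\nabla\rho,A\nabla\rho)+\|\eta\psi^2\|_{L^q}
\le C\int(\eta\psi^2)(t_0)+C\iint\eta\big(|\nabla\psi|^2+|\psi\partial_t\psi|\big).\tag{2.4}
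$$

*Proof.* Put $\mathcal D=\eta''(\nabla\rho,A\nabla\rho)$ and $\phi=\sqrt{\eta(\rho)}$. Admissibility gives $|\nabla\phi|^2\le L\mathcal D/4$. It also bounds the last integrand in (2.3) by $\frac12\psi^2\mathcal D+2L\eta|\nabla\psi|^2$. By Hölder's inequality, the drift contributes at most $2\|\phi\psi\|_{L^{2q}}\|\phi\nabla\psi\|_{L^2}$. Integrate (2.3) in time, and use the parabolic Sobolev inequality
$$\|\phi\psi\|_{L^{2q}}^2\le C\Big(\sup_t\|\phi\psi\|_2^2+\|\nabla(\phi\psi)\|_{L^2}^2\Big)$$
and Young's inequality to absorb the drift term. ∎

## 3. Small excess implies regularity

For $Y=(y,t)$ with $y\in\overline\Omega$, let $Q_r(Y)=(B_r(y)\cap\Omega)\times(t-r^2,t)$. We only use cylinders within the time interval of the solution. Let $(\rho)_{Y,r}$ be the mean over $Q_r(Y)$, and define the excess
$$\Phi(\rho;Y,r)=\frac1{|Q_r(Y)|}\int_{Q_r(Y)}|\rho-(\rho)_{Y,r}|^2.$$
We write $Q_r=B_r(0)\times(-r^2,0)$.

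Let $Y_m=(y_m,t_m)$ and $r_m\to0$; if $\Omega=\mathbb R^d$, take $r_m=1$ instead. Along a subsequence, the domains $\Omega_m=(\Omega-y_m)/r_m$ converge locally to a domain $\Omega_\infty$. It is either $\mathbb R^d$ or a half-space whose closure contains $0$.

**Lemma 5 (compactness).** *Let $\rho_m$ be solutions with velocities $u_m$ and parameters $\mu_m\to\mu$ in $\mathcal N$. Let $a_m\to a$ in $\Sigma$ and $0<\epsilon_m\to\epsilon\in\{0,1\}$. Put*
$$w_m(y,t)=\epsilon_m^{-1}\big(\rho_m(y_m+r_my,\,t_m+r_m^2t)-a_m\big),$$
*extended by zero outside $\Omega_m$. Suppose that $w_m$ is bounded in $L^2(Q_R)$ and that $\|u_m\|_{L^{d+2}(Q_{Rr_m}(Y_m))}\to0$.*

*Then a subsequence converges strongly in $L^2(Q_{R/2})$. The limit $w$, restricted to $\Omega_\infty$ and reflected evenly across $\partial\Omega_\infty$, has $\nabla w\in L^2(Q_{R/2})$ and solves*
$$\partial_tw=\operatorname{div}\big(A_\mu(a+\epsilon w)\nabla w\big)\quad\text{in }Q_{R/2}.$$

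*Proof.* Apply (2.4) to $h(\cdot|a_m)$ with a cutoff, and rescale. On the part of $Q_{R/2}$ over $\Omega_m$, this bounds $w_m$ in $L^{2q}$ and $\nabla w_m$ in $L^2$. Moreover,
$$\partial_tw_m=\operatorname{div}\big(A_{\mu_m}(a_m+\epsilon_mw_m)\nabla w_m-w_m\otimes\tilde u_m\big)$$
with zero boundary flux. The rescaled velocity $\tilde u_m$ tends to zero in the scale-invariant space $L^{d+2}$, so $w_m\otimes\tilde u_m\to0$ in $L^2$.

The Aubin–Lions lemma gives strong convergence over balls compactly contained in $\Omega_\infty\cap B_{R/2}$. The $L^{2q}$ bound upgrades this to convergence in $L^2(Q_{R/2})$. The coefficients converge boundedly almost everywhere, and $1_{\Omega_m}\nabla w_m\rightharpoonup1_{\Omega_\infty}\nabla w$. We can therefore pass to the limit with test functions that need not vanish on $\partial\Omega_\infty$.

Finally, let $\iota$ be the reflection in $\partial\Omega_\infty$. Then $|y|\le|\iota y|$ on $\Omega_\infty$. Testing with $\varphi+\varphi\circ\iota$, for $\varphi\in C_c^\infty(Q_{R/2})$, gives the equation for the even extension. ∎

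**Lemma 6.** *For $0<\alpha<1$ there are $\epsilon_0>0$ and $C$, uniform for $\mu\in\mathcal N$, such that*
$$r\le\epsilon_0,\qquad\|u\|_{L^{d+2}(Q_r(Y))}\le\epsilon_0,\qquad\Phi(\rho;Y,r)\le\epsilon_0\tag{3.1}$$
*imply $\Phi(\rho;Y,r')\le C(r'/r)^{2\alpha}\Phi(\rho;Y,r)$ for all $r'\le r$.*

*Proof.* By iteration, it suffices to find $\theta\in(0,\frac14)$ and $\epsilon_0$ such that (3.1) implies $\Phi(\rho;Y,\theta r)\le\theta^{2\alpha}\Phi(\rho;Y,r)$.

Fix $\theta$, and suppose this fails along a sequence with $\epsilon_0\to0$. Apply Lemma 5 with $R=1$, $a_m=(\rho_m)_{Y_m,r_m}$ and $\epsilon_m^2=\Phi(\rho_m;Y_m,r_m)$. The limit solves $\partial_tw=A_\mu(a)\Delta w$ in $Q_{1/2}$, with $L^2$ norm at most $C(d)$.

By (2.2), this constant-coefficient system is strongly parabolic for the scalar product $h''(a)$. Energy estimates for its derivatives give $|\nabla w|+|\partial_tw|\le C$ on $Q_{1/4}$. Strong convergence then yields $\theta^{2\alpha}\le C\theta^2$, with $C$ independent of $\theta$. This is false for small $\theta$. ∎

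We use Lemma 6 through Campanato's characterization of Hölder continuity. Suppose (3.1) holds at every $Y\in\overline\Omega\times[t_1,t_2]$, with a radius $r(Y)\ge r_1>0$. Summing differences of means over dyadic radii shows that $\rho\in C^{\alpha,\alpha/2}$ on this set, and
$$
\begin{aligned}
|\rho(Y)-(\rho)_{Y,r(Y)}|&\le C\,\Phi(\rho;Y,r(Y))^{1/2},\\
|\rho(Y)-\rho(Y')|&\le C(\ell/r_1)^\alpha\sup_Z\Phi(\rho;Z,r(Z))^{1/2},
\end{aligned}\tag{3.2}
$$
where $\ell\le r_1/2$ is the parabolic distance between $Y$ and $Y'$.

### Reduction to a Liouville property

An *ancient solution* is a weak solution $\rho:\mathbb R^d\times(-\infty,0)\to\Sigma$ of $\partial_t\rho=\operatorname{div}(A(\rho)\nabla\rho)$, with $\nabla\rho\in L^2(Q_R)$ for all $R$. By Lemma 5, ancient solutions form a compact metrizable space under convergence in every $L^2(Q_R)$. The scalings $S_r\rho(y,t)=\rho(ry,r^2t)$ act on it continuously. Define
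$$\mathcal R=\{\mu\in\mathcal P:\text{ every ancient solution is constant}\}.$$

Every nonconstant ancient solution satisfies
$$\Phi(\rho;0,R)>\epsilon_0\quad\text{for all sufficiently large }R.\tag{3.3}$$
Otherwise Lemma 6, applied along a sequence $R\to\infty$, would give $\Phi(\rho;0,r)=0$ for every $r$.

**Proposition 7.** *The set $\mathcal R$ is open, and Theorem 1(a) holds for $\mu\in\mathcal R$.*

*Proof.* Let $\mu_m\to\mu$ with $\mu_m\notin\mathcal R$. By (3.3) and scaling, there are ancient solutions $\rho_m$ with $\Phi(\rho_m;0,1)\ge\epsilon_0$, where $\epsilon_0$ is uniform near $\mu$. Lemma 5 gives a nonconstant ancient solution for $\mu$. So the complement of $\mathcal R$ is closed.

Now fix $\mu\in\mathcal R$ and $\alpha<1$. We claim that for some $\epsilon_1\in(0,\min(1,\epsilon_0))$,
$$r\le\epsilon_1,\quad\|u\|_{L^{d+2}(Q_r(Y))}\le\epsilon_1\quad\Longrightarrow\quad\Phi(\rho;Y,\epsilon_1r)\le\epsilon_0.$$
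If not, take counterexamples with $\epsilon_1=1/m$ and rescale by the radii $\epsilon_1r$. Lemma 5 applies with $\epsilon_m=1$ and every $R$. It gives a nonconstant ancient solution, which is a contradiction.

By absolute continuity of $\int|u|^{d+2}$, the hypothesis of the claim holds at all $Y\in\overline\Omega\times[t_0+r^2,t_1]$ once $r$ is small. Now apply (3.2). ∎

## 4. The Liouville theorem

**Theorem 8.** *If $b\in\mathcal S$, then for all molar masses every ancient solution is constant.*

Suppose there is a nonconstant ancient solution. By (3.3), its limits under $S_R$ as $R\to\infty$ belong to
$$\{\rho\text{ ancient}:\Phi(\rho;0,r)\ge\epsilon_0\text{ for all }r>0\}.$$
This set is nonempty, compact and invariant under scaling. By Zorn's lemma it contains a minimal nonempty compact invariant subset $\mathcal M$. Minimality has the following consequence.

**(M)** *If one element of $\mathcal M$ takes values in a closed set $Z$ for almost all $(y,t)$ with $t<t_0$, then every element of $\mathcal M$ takes values in $Z$ almost everywhere.*

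Indeed, a limit of $S_R\rho$ as $R\to\infty$ takes values in $Z$ almost everywhere. The elements of $\mathcal M$ with this property thus form a nonempty closed invariant subset.

In particular, all elements of $\mathcal M$ have the same essential range. Let $K$ be its closed convex hull. We shall show that $K$ is a point, contradicting $\Phi\ge\epsilon_0$.

Delete the species that vanish identically on $K$. Since $\mathcal S$ is stable under this operation, we may assume that
$$\text{no }\rho_i\text{ vanishes identically on }K.\tag{4.1}$$

### 4.1. Supporting hyperplanes

**Proposition 9.** *Let $v_z$ be linear forms on $\mathbb R^n$, depending smoothly on $z$ near $z_*$. Assume that:*

1. *$v_{z_*}\ge0$ on $K$, and $K_*=K\cap\{v_{z_*}=0\}$ is nonempty;*
2. *$\partial_zv_z|_{z=z_*}<0$ on $K_*$;*
3. *near $\{z_*\}\times K_*$ in $\mathbb R\times\Sigma$, there are a smooth function $a>0$ and a smooth covector $\beta$ with*
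$$v_z(A(\rho)\xi)=a(z,\rho)\,v_z(\xi)+v_z(\rho)\,\beta(z,\rho)\xi\qquad(\xi\in E).\tag{4.2}$$

*Then $K_*=K$.*

*Proof.* Suppose that $v=v_{z_*}$ does not vanish identically on $K$.

**Step 1: $v$ is rarely small.** We show that
$$\omega(\delta):=\sup_{\rho\in\mathcal M}\big|\{v(\rho)\le\delta\}\cap Q_1\big|\to0\qquad(\delta\to0).\tag{4.3}$$

On all of $K$ we have $v(A\xi)=a\,v(\xi)+O(v(\rho)|\xi|)$, with $a$ between two positive constants. Near $K_*$ this is (4.2), and elsewhere we may take $a=1$.

Fix $\rho\in\mathcal M$. By (M), there are arbitrarily negative times $t_1$ with $v(\rho(\cdot,t_1))\not\equiv0$. Fix one, and take $R$ so large that this function is nontrivial in $B_R$. Following Moser [16], put
$$\psi=(R-|y|)_+,\qquad g=\log\big(1+v(\rho)/\tau\big),\qquad W(t)=\int g\psi^2,$$
where $\tau>0$. Then $v(A\nabla\rho)/(v(\rho)+\tau)=a\nabla g+O(|\nabla\rho|)$. Hence (2.3) gives
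$$W'\ge\kappa\int|\nabla g|^2\psi^2-k(t),\qquad k(t)=C\int_{B_R}(1+|\nabla\rho|^2),$$
with constants independent of $\tau$.

Let $m(t)=\int_{\{v(\rho)=0\}}\psi^2\,dy$. Since $g=0$ on that set, the Poincaré inequality with weight $\psi^2$ [16] gives $W'\ge\kappa mW^2-k$. Put $\widetilde W=W-\int_t^0k$. As $\tau\to0$ we have $\widetilde W(t_1)\to\infty$. For small $\tau$, therefore, $\widetilde W$ is positive and nondecreasing on $[t_1,0)$, and $\widetilde W'\ge\kappa m\widetilde W^2$. Thus
$$\kappa\int_{t_1}^0m\le\frac1{\widetilde W(t_1)}\to0.$$
Letting $R\to\infty$ and $t_1\to-\infty$, we find that $v(\rho)>0$ almost everywhere, for every $\rho\in\mathcal M$.

If (4.3) failed, compactness would give an element of $\mathcal M$ with $v(\rho)=0$ on a set of positive measure. This proves (4.3).

**Step 2: an entropy supported in a thin cap.** Take $z=z_*+\delta$ with $\delta>0$ small. All constants in this step are independent of $\delta$. The cap $K_z=K\cap\{v_z\le0\}$ lies in $\{v\le C\delta\}$, so it is close to $K_*$. On $K_z$, the linear form $\pi=-\partial_zv_z$ and the coefficient $a$ are therefore bounded below by a positive constant. Also,
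$$w(\rho):=-v_z(\rho)/\pi(\rho)\in[0,C\delta]\qquad\text{on }K_z.$$
For a small $\epsilon>0$, define
$$\eta=w^4(\pi+\epsilon h)\ \text{ where }v_z\le0,\qquad\eta=0\ \text{ where }v_z>0.$$
This function is $C^2$ near $K$. We claim that it is $L$-admissible on $K$, with $L$ independent of $\delta$.

Differentiate (4.2) in $z$, denoting this derivative by a dot:
$$\pi(A\xi)=a\,\pi(\xi)+\pi(\rho)\beta\xi-\dot a\,v_z(\xi)-v_z(\rho)\dot\beta\xi.$$
Differentiating $\pi w=-v_z$ in $\rho$ gives
$$\pi(\rho)\,w'\xi=-v_z(\xi)-w\,\pi(\xi),\qquad\pi(\rho)\,w''=-(\pi\otimes w'+w'\otimes\pi).\tag{4.4}$$
Apply the first identity to $A\xi$. The terms containing $\beta$ cancel, because $v_z(\rho)+w\pi(\rho)=0$. What remains is
$$w'A\xi=(a-w\dot a)\,w'\xi+O(w^2|\xi|).\tag{4.5}$$

Put $X=|w'\xi|$ and $N=w|\xi|$. By (4.4), $(\pi w^4)''=12\pi w^2\,w'\otimes w'$. Hence, for small $\delta$,
$$(\pi w^4)''(\xi,A\xi)\ge w^2(\kappa X^2-CwXN).$$
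Next,
$$(hw^4)''=w^4h''+4w^3(w'\otimes h'+h'\otimes w'+hw'')+12hw^2\,w'\otimes w'.$$
By (2.2), (4.4), (4.5) and Young's inequality,
$$(hw^4)''(\xi,A\xi)\ge w^2\big(\tfrac\lambda2N^2-CX^2-CwN^2\big).$$

Fix $\epsilon$ so small that $C\epsilon\le\kappa/2$ and $\pi+\epsilon h\ge\pi/2$ on $K_z$. Since $w\le C\delta$, for all small $\delta$ we obtain, on $K_z$,
$$\eta\ge\kappa w^4,\qquad\eta''(\xi,A\xi)\ge\kappa w^2(X^2+N^2),\qquad|\eta'\xi|+|\eta'A\xi|\le Cw^3(X+N).$$
This proves the claim.

**Step 3: conclusion.** Let $\Gamma=\sup_{\rho\in\mathcal M}\int_{Q_1}\eta(\rho)<\infty$. By assumption 2, $v_z<0$ on $K_*$ for small $\delta$. Since $v_z$ is linear, it is also negative somewhere on the essential range. By scaling invariance, $\Gamma>0$.

Lemma 4 and scaling invariance give, for every $\rho\in\mathcal M$,
$$\|\eta(\rho)\|_{L^q(Q_1)}\le C\int_{Q_2}\eta(\rho)\le C\Gamma.$$
The function $\eta(\rho)$ vanishes outside $\{v(\rho)\le C\delta\}$. Hölder's inequality therefore yields
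$$\Gamma\le C\,\omega(C\delta)^{1-1/q}\,\Gamma,$$
with $C$ independent of $\delta$. For small $\delta$ this contradicts (4.3). ∎

### 4.2. The hyperplanes of the slope class

Call a set $I$ of species a *module* if, for each $k\notin I$, the friction $b_{ik}=:b_{Ik}$ does not depend on $i\in I$. Write $c_I=\sum_{i\in I}c_i$.

**Claim.** *If $I$ is a module and $c_I>0$ on $K$, then $c_i/c_I$ is constant on $K$ for every $i\in I$.*

The set of all species is a module, with $c_I=\sigma>0$. The claim thus shows that $x$ is constant on $K$, so that $K$ is a point. This will prove Theorem 8.

*Proof of the claim.* We use induction on $|I|$, the case $|I|=1$ being trivial. Choose $s,P$ as in (1.2). Let $\tau_1<\dots<\tau_m$, with $m\ge2$, be the values of $s$, and put $G_j=\{i\in I:s_i=\tau_j\}$. By (1.2), $P$ is constant on each $G_j$, and each $G_j$ is a module.

Define the linear forms
$$\ell_z(\xi)=\sum_{i\in I}\frac{\hat\xi_i}{z-s_i},\qquad
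\phi_z(\xi)=\sum_{k\notin I}b_{Ik}\hat\xi_k-\sum_{i\in I}\frac{P_i\hat\xi_i}{z-s_i}.$$
For $i\ne k$ in $I$, (1.2) gives
$$b_{ik}\Big(\frac1{z-s_i}-\frac1{z-s_k}\Big)=\frac{P_i-P_k}{(z-s_i)(z-s_k)}.$$
Multiply the $i$-th component of (2.1) by $\sigma/(z-s_i)$ and sum over $i\in I$. The last identity yields
$$\sigma\,\ell_z(\xi)-\ell_z(\rho)\sum_{k=1}^n\hat\xi_k=\phi_z(\rho)\,\ell_z(A\xi)-\phi_z(A\xi)\,\ell_z(\rho).\tag{4.6}$$

We show, successively for $j=1,\dots,m-1$, that there is $z_j\in(\tau_j,\tau_{j+1})$ with $\ell_{z_j}\equiv0$ on $K$. Set $\tau_0=z_0=-\infty$, and suppose that $z_1,\dots,z_{j-1}$ have been found.

Subtract a constant from $P$ so that $P=0$ on $G_j$, and put $v_z=(z-\tau_j)\ell_z$. Then $v_z$ and $\phi_z$ are smooth for $z\in(\tau_{j-1},\tau_{j+1})$, and (4.6) holds there with $v_z$ in place of $\ell_z$. Note that $v_{\tau_j}(\rho)=c_{G_j}\ge0$. Let
$$z_*=\sup\{z\in[\tau_j,\tau_{j+1}):v_z\ge0\text{ on }K\}.$$
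We check the three assumptions of Proposition 9.

1. By (4.1), $c_{G_{j+1}}>0$ at some point of $K$. At that point $v_z\to-\infty$ as $z\uparrow\tau_{j+1}$, so $z_*<\tau_{j+1}$. By compactness, $\min_Kv_{z_*}=0$.

2. Let $\rho\in K_*$. If $z_*>\tau_j$, then
$$\partial_zv_z(\rho)|_{z_*}=-(z_*-\tau_j)\sum_l\frac{c_{G_l}}{(z_*-\tau_l)^2}<0,$$
because $c_I>0$. If $z_*=\tau_j$, then $c_{G_j}=0$ at $\rho$. In this case $z\mapsto\ell_z(\rho)$ extends to a strictly decreasing function on $(\tau_{j-1},\tau_{j+1})$. It vanishes at $z_{j-1}<\tau_j$, in the limiting sense if $j=1$. Its value at $\tau_j$ is therefore negative, and this value equals $\partial_zv_z(\rho)|_{\tau_j}$.

3. For $\rho\in K_*$, identity (4.6) reads $\sigma v_{z_*}(\xi)=\phi_{z_*}(\rho)\,v_{z_*}(A\xi)$. The form $v_{z_*}$ is nonzero and vanishes at $\rho\notin E$, so it is nonzero on $E$. Hence $\phi_{z_*}(\rho)\ne0$, and $\sigma/\phi_{z_*}(\rho)$ is a real eigenvalue of $A(\rho)$. It is therefore positive. Near $\{z_*\}\times K_*$, identity (4.6) now gives (4.2) with
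$$a=\frac\sigma{\phi_z(\rho)},\qquad\beta\xi=\frac{\phi_z(A\xi)-\sum_k\hat\xi_k}{\phi_z(\rho)}.$$

Proposition 9 shows that $v_{z_*}\equiv0$ on $K$. By (4.1), $z_*\ne\tau_j$, so we may take $z_j=z_*$.

For $\rho\in K$, the polynomial $\ell_z(\rho)\prod_j(z-\tau_j)$ has degree $m-1$, leading coefficient $c_I$ and zeros $z_1,\dots,z_{m-1}$. Thus
$$\sum_{j=1}^m\frac{c_{G_j}}{z-\tau_j}=c_I\,\frac{\prod_{j<m}(z-z_j)}{\prod_{j\le m}(z-\tau_j)}.$$
Taking residues shows that each $c_{G_j}/c_I$ is constant on $K$. These constants are positive by (4.1). The induction hypothesis therefore applies to each of the smaller modules $G_j$. This proves the claim and Theorem 8. ∎

## 5. Stability near a continuous function

The next estimate needs no bound on $\nabla\tilde\rho$ beyond $L^2$. The weight in its proof is in the spirit of Jäger and Kaul [13].

**Proposition 10.** *For every $\mu\in\mathcal P$ there is $\delta_1>0$ with the following property. Let $\rho$ and $\tilde\rho$ solve (1.1) on $[0,T]$ with the same $u$. Suppose that $\|\tilde\rho-g\|_\infty<\delta_1$ for some $g\in C(\overline\Omega\times[0,T];\Sigma)$. Then*
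$$\sup_{t\le T}\|\rho(t)-\tilde\rho(t)\|_2\le C\,\|\rho(0)-\tilde\rho(0)\|_2,$$
*where $C$ depends only on $g,u,T,\Omega$ and $\mu$.*

*Proof.* By approximation we may assume that $g$ is Lipschitz. Put
$$e=\rho-\tilde\rho,\qquad H=h(\rho|\tilde\rho),\qquad G=h(\tilde\rho|g),\qquad\Theta=(1+\Lambda G)H.$$
The pair $U=(\rho,\tilde\rho)$ solves a system of the form (1.1), with matrix $\mathbb A=\operatorname{diag}(A(\rho),A(\tilde\rho))$. For $Z\in\{H,G\}$, write
$$\mathcal F_Z=Z_U\,\mathbb A\nabla U,\qquad\mathcal D_Z=\nabla(Z_U):\mathbb A\nabla U.$$
The chain rule gives
$$\frac d{dt}\int\Theta+\int\mathcal D=\int\Theta_g(\partial_tg+u\cdot\nabla g),$$
where
$$\mathcal D=(1+\Lambda G)\mathcal D_H+\Lambda H\mathcal D_G+\Lambda(\nabla G\cdot\mathcal F_H+\nabla H\cdot\mathcal F_G).$$

Let $X=|\nabla e|$ and $N=|e||\nabla\tilde\rho|$. We have $H_\rho=h'(\rho)-h'(\tilde\rho)$, and $H_\rho+H_{\tilde\rho}$ vanishes to second order at $e=0$. Write
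$$\mathcal D_H=\nabla H_\rho:\big(A(\rho)\nabla\rho-A(\tilde\rho)\nabla\tilde\rho\big)+\nabla(H_\rho+H_{\tilde\rho}):A(\tilde\rho)\nabla\tilde\rho.$$
The factors in the first term are $h''(\rho)\nabla e+O(N)$ and $A(\rho)\nabla e+O(N)$. The second term is $O(N(X+N))$. Splitting $\mathcal F_H$ and $\nabla H$ in the same way, we get
$$\mathcal D_H\ge\tfrac\lambda2X^2-C_1N^2,\qquad|\mathcal F_H|+|\nabla H|\le C|e|(X+N).$$
Directly from the definition of $G$,
$$\mathcal D_G\ge\tfrac\lambda2|\nabla\tilde\rho|^2-C|\nabla g|^2,\qquad|\mathcal F_G|+|\nabla G|\le C\delta_1(|\nabla\tilde\rho|+|\nabla g|).$$
These constants depend only on $\mu$. Also $H\ge\frac\lambda2|e|^2$.

Choose $\Lambda$ with $\Lambda\lambda^2/4\ge2C_1+1$. If $\delta_1$ is small, then $\Lambda G\le1$ and
$$
\begin{aligned}
\mathcal D&\ge\tfrac\lambda2X^2+N^2-C\Lambda\delta_1(X+N)(N+|e||\nabla g|)-C\Lambda|e|^2|\nabla g|^2\\
&\ge\tfrac\lambda4X^2-C_g|e|^2.
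\end{aligned}
$$
Finally, $|\Theta_g|\le C|e|^2$. Since $u\in L^\infty_tL^2$ and $H^1$ embeds compactly in $L^4$, for every $\epsilon>0$ we have
$$\int|u||e|^2\le\epsilon\|\nabla e\|_2^2+C_\epsilon\|e\|_2^2.$$
As $\Theta\simeq|e|^2$, Gronwall's lemma completes the proof. ∎

## 6. Proofs of the main theorems

Proposition 7 and Theorem 8 give the stated properties of $\mathcal R$ and prove Theorem 1(a). From now on we use Lemma 6 with $\alpha=\frac12$.

**Theorem 1(b).** This argument applies to every Hölder continuous solution, for every $\mu$. Near a point $Y$, give $E$ the constant scalar product $h''(\rho(Y))$. By (2.2) and continuity, $w=\rho-\bar\rho$ then solves a strongly parabolic linear system
$$\partial_tw=\operatorname{div}(\mathsf a\nabla w+\mathsf g),\qquad(\mathsf a\nabla w+\mathsf g)\nu=0,$$
with $\mathsf a=A(\rho)$ and $\mathsf g=-w\otimes u$.

Linear Schauder theory states that $\mathsf a,\mathsf g\in C^{k+\alpha}$ imply $w\in C^{k+1+\alpha}$, in the parabolic Hölder scale, locally up to the boundary and with estimates. See [8] for $k=0$ and [14, Chapter VII] for $k\ge1$. Induction on $k$ gives smoothness.

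For positivity, set $b_{ii}=b_*$, so that $\sum_kb_{ik}x_k\ge b_*$. The $i$-th component of (2.1) gives
$$(A\nabla\rho)_i=\Big(\sum_kb_{ik}x_k\Big)^{-1}\nabla\rho_i+\rho_iV_i$$
with a smooth vector field $V_i$. So $\rho_i\ge0$ solves a scalar uniformly parabolic linear equation. Moreover $\partial_\nu\rho_i=0$, because $A$ is invertible. If $\rho_i$ had a zero, the strong maximum principle and Hopf's lemma would make it vanish identically at earlier times in $(t_0,t_1]$. Its conserved mass would then be zero. ∎

**Theorem 2(a).** The mean of $\rho$ is conserved. Use (2.3) with $\psi=1$ and $\eta=h(\cdot|\bar\rho)$. Poincaré's inequality gives
$$\frac d{dt}\int\eta\le-\lambda\|\nabla\rho\|_2^2\le-2\gamma\int\eta.$$
Since $\eta\simeq|\rho-\bar\rho|^2$, the assertion follows. ∎

**Theorem 2(b).** By (a), $\Phi(\rho;(y,t),\epsilon_0)\le Ce^{-2\gamma t}$ uniformly in $y$ and $\rho^0$. The corresponding mean is within $Ce^{-\gamma t}$ of $\bar\rho$. The norm of $u$ on these cylinders tends to zero. Thus (3.1) holds for all $t\ge T_*$, and (3.2) gives the stated estimate.

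When $f=0$, it is classical that $u$ eventually becomes a strong solution and decays exponentially. On a smooth domain all its derivatives are then eventually bounded [17, 18]. The Schauder argument above gives uniform bounds on all derivatives of $\rho$ for large times. Interpolation with (a) gives exponential decay in each $C^k$. ∎

**Theorems 2(c) and 1(c).** Let $\|\rho^0-g\|_\infty\le\delta$ with $g\in C(\overline\Omega;\Sigma)$. Fix $y_0\in\overline\Omega$ and a small $r>0$. Apply (2.4) on $[0,r^2]$ with
$$\eta=h(\cdot|g(y_0)),\qquad\psi=e^{-|y-y_0|/(\Lambda r)}.$$
The last term of (2.4) is at most $C\Lambda^{-2}\sup_t\int\eta\psi^2$, and is absorbed for a fixed large $\Lambda$. Hence
$$\sup_{t\le r^2}r^{-d}\int_{B_r(y_0)\cap\Omega}|\rho-g(y_0)|^2\le Cr^{-d}\int_\Omega\psi^2|\rho^0-g(y_0)|^2\le C\delta^2+o(1)$$
as $r\to0$. The term $o(1)$ is uniform in $y_0$ and $\rho^0$, by uniform continuity of $g$.

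If $\delta$ and $r$ are small, (3.1) therefore holds at $Y=(y_0,r^2)$. By (3.2), $\rho$ is locally Hölder continuous on $\overline\Omega\times(0,t_*]$ for some $t_*=t_*(g,u)>0$, and
$$\|\rho(t)-g\|_\infty\le C_2\delta+o(1)\qquad(t\to0),\tag{6.1}$$
with $C_2=C_2(\Omega,\mu)$. We fix $\delta_0$ small enough for this argument and such that $C_2\delta_0<\delta_1/2$.

Now suppose that $\rho$ is continuous on $\overline\Omega\times(0,T_0]$. Let $\chi(t)\in[0,1]$ be a cutoff equal to $1$ near $0$, with small support. The function $\chi g+(1-\chi)\rho$ is continuous on $\overline\Omega\times[0,T_0]$, and by (6.1) it is within $\delta_1$ of $\rho$. Any other weak solution has the same velocity, because $u\in L^{d+2}$. Proposition 10 shows that it also has the same composition. This proves Theorem 2(c).

For $\mu\in\mathcal R$, Theorem 1(a) allows $T_0=T$. If $\rho^0$ is continuous, (6.1) with $g=\rho^0$ and $\delta=0$ gives continuity at $t=0$. This proves Theorem 1(c). ∎

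**Theorem 2(d).** Let $\tilde\rho$ be the solution with datum $g$ of the system for the species present in $g$, extended by zero. It exists by [7], and its velocity is $u$ by uniqueness. It is continuous on $\overline\Omega\times[0,\infty)$ by Theorem 1.

If $\|\rho^0-g\|_\infty\le\delta_0$, we have shown that $\rho$ is locally Hölder continuous for $0<t\le t_*$ and for $t\ge T_*$. Both times are independent of $\rho^0$.

Choose $r$ so small that, for all $Y\in\overline\Omega\times[t_*/2,T_*+1]$, the first two conditions in (3.1) hold and $\Phi(\tilde\rho;Y,r)\le\epsilon_0/4$. By Proposition 10, $\Phi(\rho;Y,r)\le\epsilon_0$ at all these points once $\|\rho^0-g\|_\infty$ is small enough. Then (3.2) gives Hölder continuity at the remaining times, and Theorem 2(c) gives uniqueness. ∎

**Remark.** Sections 2–4 do not use $d\le3$. The Liouville theorem and the Hölder regularity of weak solutions of (1.1) hold in every dimension, for any solenoidal drift in $L^{d+2}$ tangent to the boundary. The open set $\mathcal R$ may depend on $d$.
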